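\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\veps}{\varepsilon}
\newcommand{\wed}{\wedge}
\newcommand{\tc}{{\tt c}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Comparison of capacities in complex Sobolev spaces]{A short proof of the sharp comparison of capacities in complex Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~C.~Nguyen proved that, on a strictly pseudoconvex domain, the functional capacity of the complex Sobolev space and the Bedford--Taylor capacity control each other with sharp exponents. We give a short proof which takes as known only classical Bedford--Taylor theory and applies to every bounded open subset of $\bC^n$. One inequality follows from the comparison principle in a larger ball. The other follows from a single use of a Poincar\'e type inequality. Small balls and thin polydiscs show that the exponents are optimal.
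\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complex Sobolev space $W^*$ of Dinh and Sibony \cite{DS} consists of the Sobolev functions whose gradient is controlled by a closed positive $(1,1)$-current. It arose in complex dynamics and has since been applied to Monge--Amp\`ere equations \cite{DKN, DMV}. Vigny \cite{Vigny} attached a capacity to this space on a compact K\"ahler manifold, and Nguyen \cite{Ng26} developed the corresponding local theory. This note concerns the first main theorem of \cite{Ng26}, which compares the local capacity with that of Bedford and Taylor.

Let $\Om\subset\bC^n$ be a bounded open set. Put $d^c=\frac{\sqrt{-1}}{2\pi}(\bar\partial-\partial)$ and $\om=dd^c|z|^2$. Given $f\in W^{1,2}(\Om,\bR)$, write $\Ga_f$ for the family of closed positive $(1,1)$-currents $T$ on $\Om$ such that
$$
df\wed d^cf\le T\qquad\text{and}\qquad \|T\|_\Om:=\int_\Om T\wed\om^{n-1}<+\infty .
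$$
Then $f\in W^*(\Om)$ means that $\Ga_f\neq\emptyset$, and in this case
$$
\|f\|_*^2=\|f\|_{L^2(\Om)}^2+\inf_{T\in\Ga_f}\|T\|_\Om .
$$
For a Borel set $E\subset\Om$, let $\Kc(E)$ consist of the non-positive $f\in W^*(\Om)$ with $f\le-1$ a.e.\ on some neighborhood of $E$. The two capacities are
$$
\begin{aligned}
\tc(E)&=\inf\left\{\|f\|_*^2: f\in\Kc(E)\right\},\\
\capa(E,\Om)&=\sup\left\{\int_E(dd^c\phi)^n:\phi\in PSH(\Om),\ -1\le\phi\le0\right\}.
\end{aligned}
$$

\begin{thm}\label{thm:main}
Let $\Om\subset\bC^n$ be a bounded open set and $D\subset\subset\Om$ a non-empty open subset.
\begin{itemize}
\item[(a)] There is $A=A(\Om)>0$ such that
$$
\tc(E)\le A\,[\capa(E,\Om)]^{\frac1n}\qquad\text{for all Borel sets }E\subset\Om .
$$
\item[(b)] There is $A'=A'(D,\Om)>0$ such that
$$
\capa(E,\Om)\le A'\,\tc(E)\qquad\text{for all Borel sets }E\subset D .
$$
\item[(c)] Neither the exponent $1/n$ in {\rm (a)} nor the exponent $1$ in {\rm (b)} can be increased. More precisely, there are compact sets $K_M,L_M\subset D$ such that, as $M\to+\infty$,
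$$
\tc(K_M)\asymp[\capa(K_M,\Om)]^{\frac1n}\asymp\frac1M,\qquad
\tc(L_M)\asymp\capa(L_M,\Om)\asymp\frac1M .
$$
\end{itemize}
\end{thm}

Here $\asymp$ means that the ratio stays between two positive constants. For strictly pseudoconvex $\Om$, the two inequalities and their sharpness form \cite[Theorem~1.1]{Ng26}. On compact K\"ahler manifolds, the analogue of (b) is due to Vigny \cite{Vigny}, and that of (a) to Dinh, Ko\l odziej and Nguyen \cite[Proposition~5.1]{DKN}. Nguyen and Thai \cite{NT26} extended both to semi-positive and big forms. They use the Alexander--Taylor inequality in one direction, and quasi-continuous representatives with an $n$-step iteration in the other.

In \cite{Ng26}, part (a) is first obtained for $E\subset\subset\Om$ from Cegrell's inequality for mixed Monge--Amp\`ere masses \cite{Ce04}. General Borel sets are then reached through the theorem that $\tc$ is a Choquet capacity, whose proof involves quasi-continuous representatives and Dirichlet spaces \cite[Sections~5--7]{Ng26}. Part (b) rests on an integral estimate iterated $n$ times with varying cut-off functions. Sharpness is derived from an Alexander--Taylor type inequality for $\tc$. Two observations make all of these steps unnecessary.

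For (a), we take the extremal function in a large ball $B\supset\supset\Om$ rather than in $\Om$. Nothing is lost, because $\capa(E,B)\le\capa(E,\Om)$. Every subset of $\Om$ is relatively compact in $B$, so the boundary of $\Om$ plays no role. The $W^*(\Om)$-norm of the extremal function is now controlled by its value at any one point of a smaller ball, and the comparison principle finds a point where this value is small.

For (b), we glue the plurisubharmonic (psh) function $\phi$ to a logarithm \emph{before} integrating by parts, and we let the cut-off function vary only where the glued function equals the logarithm. The error terms, which are the reason for the iteration in \cite{Ng26}, then have bounded coefficients and are estimated at once. The resulting Proposition~\ref{prop:key} is linear in $\sup|\phi|$. Applied to a constant $\phi$, it also shows that (a) is sharp.

The individual devices have precedents. Lemma~\ref{lem:poincare} is, up to the constant, an inequality of Okada \cite{Ok82}; see also \cite[Lemma~3.1]{Ng26}. Gluing to a smooth function and cutting off in the smooth region occurs, inside an induction, in the proof of \cite[Proposition~2.4]{DKN}. The computation in Lemma~\ref{lem:norm} is made for normalized Siciak--Zaharjuta functions in \cite[Lemma~8.10]{Ng26} and \cite{NT26}. Bounding an extremal function by comparing Monge--Amp\`ere masses goes back to Alexander and Taylor \cite{AT84}. Our contribution is to combine these devices so that they give the whole theorem directly. Apart from the classical facts in Section~\ref{ss:BT}, everything we use is proved below. The other results of \cite{Ng26}, such as the Choquet property, are neither used nor reproved.

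\section{Notation and elementary properties}

We write $B(a,r)$ for an open ball, $B_r=B(0,r)$, and $dV$ for the Lebesgue measure. The positive constant $C$ may change from line to line.

\subsection{Approximation}

A subscript $\veps$ denotes convolution with a standard radial smoothing kernel supported in $\bar B_\veps$. Put $\Om_\veps=\{z\in\Om:\operatorname{dist}(z,\partial\Om)>\veps\}$. The following two properties are well known (compare \cite{Vigny, DMV}).

\begin{lem}\label{lem:approx}
\mbox{}
\begin{itemize}
\item[(a)] If $f\in W^*(\Om)$ and $T\in\Ga_f$, then $df_\veps\wed d^cf_\veps\le T_\veps$ on $\Om_\veps$. Moreover, $\|f_\veps\|_{L^2(\Om_\veps)}\le\|f\|_{L^2(\Om)}$ and $\|T_\veps\|_{\Om_\veps}\le\|T\|_\Om$.
\item[(b)] If $u$ is psh on an open set and $-1\le u\le0$, then $u\in W^{1,2}_{\rm loc}$ and
$$
du\wed d^cu\le dd^c(u+u^2/2).
$$
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $T=\frac{\sqrt{-1}}{\pi}\sum T_{j\bar k}\,dz_j\wed d\bar z_k$ and $\partial_\zeta=\sum\zeta_j\,\partial/\partial z_j$. The hypothesis says that $|\partial_\zeta f|^2\le\sum T_{j\bar k}\zeta_j\bar\zeta_k$ as distributions, for each $\zeta\in\bC^n$. Convolve this and use Jensen's inequality $|\partial_\zeta f_\veps|^2\le(|\partial_\zeta f|^2)_\veps$. The two bounds follow from Jensen's inequality and Fubini's theorem.

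(b) For $u_\veps$ in place of $u$, the right side minus the left side is $(1+u_\veps)dd^cu_\veps\ge0$. As $\veps\to0$, the positive forms $dd^c(u_\veps+u_\veps^2/2)$ converge weakly to $dd^c(u+u^2/2)$, so their masses are locally bounded. Hence $\nabla u_\veps$ is bounded in $L^2_{\rm loc}$ and converges there weakly to $\nabla u$. The inequality passes to the limit by weak lower semicontinuity of weighted $L^2$-norms.
\end{proof}

\subsection{The Bedford--Taylor capacity}\label{ss:BT}

The facts below are classical; see \cite{BT82} and \cite[Chapters~3--4]{Kl91}. Let $B$ be a ball.

\begin{itemize}
\item[(P1)] If psh functions $u_j$ decrease to a locally bounded psh function $u$, then $(dd^cu_j)^n\to(dd^cu)^n$ weakly.
\item[(P2)] (Comparison principle.) If $u,v$ are bounded psh functions on $B$ with $\liminf_{z\to\partial B}(u-v)\ge0$, then
$$
\int_{\{u<v\}}(dd^cv)^n\le\int_{\{u<v\}}(dd^cu)^n .
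$$
\item[(P3)] For an open set $G\subset\subset B$, the function
$$
u_G=\sup\{v\in PSH(B): v\le0,\ v\le-1\text{ on }G\}
$$
is psh, takes values in $[-1,0]$, equals $-1$ on $G$, and satisfies
$$
\int_B(dd^cu_G)^n=\capa(G,B).
$$
\item[(P4)] For a Borel set $E\subset\subset B$, $\capa(E,B)$ is the infimum of $\capa(G,B)$ over the open sets $G$ with $E\subset G\subset B$.
\item[(P5)] For $0<r<s$, $(dd^c\max\{\log|z|,\log r\})^n$ is a probability measure carried by $\partial B_r$, and $\capa(\bar B_r,B_s)=[\log(s/r)]^{-n}$.
\end{itemize}

\section{An integral inequality}

We begin with Okada's inequality. As is usual for inequalities of Hardy type, it can be proved by completing a square.

\begin{lem}\label{lem:poincare}
Let $g$ be a smooth real function with compact support, and let $M>0$. Let $\psi$ be smooth and psh near $\supp g$, with $|\psi|\le M$. Then
$$
\int g^2(dd^c\psi)^n\le e^2M\int dg\wed d^cg\wed(dd^c\psi)^{n-1}.
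$$
\end{lem}

\begin{proof}
Dividing $\psi$ by $M$, we may assume $M=1$. Put $\ga=(dd^c\psi)^{n-1}$. Expanding and then using Stokes' theorem,
$$
\begin{aligned}
0&\le\int e^\psi(dg+g\,d\psi)\wed(d^cg+g\,d^c\psi)\wed\ga\\
&=\int e^\psi dg\wed d^cg\wed\ga+\int d(g^2e^\psi)\wed d^c\psi\wed\ga\\
&=\int e^\psi dg\wed d^cg\wed\ga-\int g^2e^\psi(dd^c\psi)^n .
\end{aligned}
$$
It remains to use $e^{-1}\le e^\psi\le e$.
\end{proof}

Both lower bounds for $\tc$ that we need come from the next estimate.

\begin{prop}\label{prop:key}
Assume $B(a,2s)\subset\Om$ and $M\ge1$. Let $\phi\in PSH(\Om)$ satisfy $-M\le\phi\le0$, and put
$$
\psi=\max\left\{\phi,\ \log\frac{|z-a|}{s}\right\}.
$$
There is a constant $C$, depending only on $n$ and $s$, such that for every Borel set $E\subset B(a,s)$,
$$
\int_E(dd^c\psi)^n\le CM\,\tc(E).
$$
\end{prop}

\begin{proof}
We may assume $a=0$. Then $|\psi|\le M$ on $B_{2s}$, and $\psi=\log(|z|/s)$ on the shell $\{s<|z|<2s\}$. Fix $\chi\in C_c^\infty(B_{2s})$ with $0\le\chi\le1$ and $\chi=1$ near $\bar B_s$. The set $S=\supp d\chi$ is a compact subset of the shell. So for small $\veps$,
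\begin{equation}\label{eq:shell}
|\psi_\veps|\le1\quad\text{and}\quad0\le dd^c\psi_\veps\le C\om\qquad\text{on }S,
\end{equation}
where $C$ depends on neither $\phi$ nor $M$.

Let $f\in\Kc(E)$ and $T\in\Ga_f$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:approx}(a), the function $g=\chi f_\veps$ satisfies
$$
dg\wed d^cg\le2f_\veps^2\,d\chi\wed d^c\chi+2\chi^2T_\veps .
$$
Thus Lemma~\ref{lem:poincare} gives $\int\chi^2f_\veps^2(dd^c\psi_\veps)^n\le2e^2M(I+J)$, where
$$
I=\int f_\veps^2\,d\chi\wed d^c\chi\wed(dd^c\psi_\veps)^{n-1},\qquad
J=\int\chi^2\,T_\veps\wed(dd^c\psi_\veps)^{n-1}.
$$
The integrand of $I$ is supported in $S$, so $I\le C\|f\|_{L^2(\Om)}^2$ by \eqref{eq:shell}. If $n=1$, then $J\le\|T\|_\Om$. If $n\ge2$, then, since $T_\veps$ is closed, Stokes' theorem turns $J$ into an integral over $S$ as well:
$$
J=\int_S\psi_\veps\,dd^c(\chi^2)\wed T_\veps\wed(dd^c\psi_\veps)^{n-2}
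\le C\int_ST_\veps\wed\om^{n-1}\le C\|T\|_\Om .
$$
Here we used \eqref{eq:shell} and the positivity of $T_\veps$. Therefore
\begin{equation}\label{eq:smooth}
\int\chi^2f_\veps^2(dd^c\psi_\veps)^n\le CM\left(\|f\|_{L^2(\Om)}^2+\|T\|_\Om\right).
\end{equation}

Choose an open set $G$ with $E\subset G\subset B_s$ and $f\le-1$ a.e.\ on $G$. Let $\theta\in C_c(G)$ with $0\le\theta\le1$. For small $\veps$ we have $f_\veps\le-1$ on $\supp\theta$, hence $\theta\le\chi^2f_\veps^2$. Since $\psi_\veps$ decreases to $\psi$, (P1) and \eqref{eq:smooth} yield
$$
\int\theta\,(dd^c\psi)^n\le CM\left(\|f\|_{L^2(\Om)}^2+\|T\|_\Om\right).
$$
The supremum of the left side over $\theta$ is $\int_G(dd^c\psi)^n\ge\int_E(dd^c\psi)^n$. Taking the infimum over $T$ and $f$ finishes the proof.
\end{proof}

\section{Comparison of the two capacities}

After a translation we may assume $0\in D$. Fix $R>0$ with $\Om\subset B_R$, and set
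$$
B=B_{4R},\qquad\rho(z)=\frac{|z|^2}{16R^2}-1 .
$$
The norm $\|\cdot\|_*$ and the capacity $\tc$ always refer to $\Om$.

\subsection{The two inequalities}

\begin{lem}\label{lem:norm}
Let $u\in PSH(B)$ with $-1\le u\le0$. Then $u\in W^*(\Om)$ and
$$
\|u\|_*^2\le C\inf_{B_R}|u|,
$$
where $C$ depends only on $n$ and $R$.
\end{lem}

\begin{proof}
Put $w=u+u^2/2$. By Lemma~\ref{lem:approx}(b), $u\in W^*(\Om)$ and $dd^cw\in\Ga_u$. Fix $0\le\chi\in C_c^\infty(B_{2R})$ with $\chi=1$ on $B_R$. Since $u^2\le|u|$ and $|w|\le|u|$,
$$
\begin{aligned}
\|u\|_*^2&\le\int_{B_R}u^2\,dV+\int\chi\,dd^cw\wed\om^{n-1}\\
&=\int_{B_R}u^2\,dV+\int w\,dd^c\chi\wed\om^{n-1}\le C\int_{B_{2R}}|u|\,dV .
\end{aligned}
$$
For every $x\in B_R$ we have $B_{2R}\subset B(x,3R)\subset B$. As $u\le0$, the sub-mean value inequality bounds the last integral by $V(B_{3R})\,|u(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
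Let $E\subset\Om$ be a Borel set, and let $G$ be open with $E\subset G\subset B_R$. Let $u=u_G$ be its extremal function in $B$, and put $m=\inf_{B_R}|u|$. The restriction of $u$ to $\Om$ lies in $\Kc(E)$, so $\tc(E)\le Cm$ by Lemma~\ref{lem:norm}. We may assume $m>0$.

Since $2\rho\le-1$ on $B_R$, we have $2\rho\le u\le0$ on $B$. Thus $u$ and $m\rho$ both tend to $0$ at $\partial B$. On $B_R\setminus\{0\}$ we have $u\le-m<m\rho$. By (P2) and (P3),
$$
m^n\int_{B_R}(dd^c\rho)^n\le\int_{\{u<m\rho\}}(dd^c(m\rho))^n\le\int_B(dd^cu)^n=\capa(G,B).
$$
Hence $\tc(E)\le A[\capa(G,B)]^{1/n}$ with $A=A(n,R)$. Taking the infimum over $G$ and using (P4), we get
$$
\tc(E)\le A[\capa(E,B)]^{\frac1n}\le A[\capa(E,\Om)]^{\frac1n}.
$$
The last inequality holds because psh functions on $B$ restrict to $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $s>0$ and points $a_1,\dots,a_N$ such that the balls $B(a_j,s/e)$ cover $\bar D$ and $B(a_j,2s)\subset\Om$. Let $\phi\in PSH(\Om)$ with $-1\le\phi\le0$. On the open ball $B(a_j,s/e)$ we have $\log(|z-a_j|/s)<-1$, so the function $\psi$ of Proposition~\ref{prop:key} coincides there with $\phi$. For a Borel set $E\subset D$, that proposition with $M=1$ and the monotonicity of $\tc$ give
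$$
\int_E(dd^c\phi)^n\le\sum_{j=1}^N\int_{E\cap B(a_j,s/e)}(dd^c\phi)^n\le NC\,\tc(E).
$$
Now take the supremum over $\phi$.
\end{proof}

\subsection{Sharpness of the exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Fix $s>0$ such that the closed polydisc $P=\{\max_j|z_j|\le2s\}$ lies in $D$. Let $M\ge1$ be so large that $4Re^{-M}<2s$. All constants below are independent of $M$.

\emph{Small balls.} Let $K_M=\{|z|\le se^{-M}\}$. Apply Proposition~\ref{prop:key} with $a=0$ and $\phi\equiv-M$. By (P5), $(dd^c\psi)^n$ is a probability measure on $K_M$, so $1\le CM\,\tc(K_M)$. Together with part (a) and (P5), this gives
$$
\frac1{CM}\le\tc(K_M)\le A[\capa(K_M,\Om)]^{\frac1n}\le A[\capa(K_M,B_s)]^{\frac1n}=\frac AM .
$$

\emph{Thin polydiscs.} Let $L_M=\{z\in P:|z_1|\le4Re^{-M}\}$ and
$$
u(z)=\max\left\{-1,\ \frac1M\log\frac{|z_1|}{4R}\right\}.
$$
This function is continuous and psh on $B$, with values in $[-1,0]$, and $\inf_{B_R}|u|\le(\log4)/M$. It equals $-1$ on $L_M$, so $2u\in\Kc(L_M)$. Lemma~\ref{lem:norm} gives $\tc(L_M)\le4\|u\|_*^2\le C/M$.

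On the other hand, $(u+\rho)/2$ is a competitor for $\capa(L_M,\Om)$, so
$$
\capa(L_M,\Om)\ge2^{-n}\int_{L_M}dd^cu\wed(dd^c\rho)^{n-1}=\frac{c_0}{M}
$$
with $c_0=c_0(n,R,s)>0$. Indeed, $u$ depends only on $z_1$, and in that variable $M\,dd^cu$ is a probability measure on the circle $|z_1|=4Re^{-M}$; the equality then follows from Fubini's theorem. By part (b),
$$
\frac{c_0}M\le\capa(L_M,\Om)\le A'\,\tc(L_M)\le\frac{A'C}{M}.
$$

Letting $M\to+\infty$, the sets $K_M$ exclude every exponent larger than $1/n$ in (a), and the sets $L_M$ exclude every exponent larger than $1$ in (b).
\end{proof}

\end{document}
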